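# Whitehead theorems for local compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov proved that Steenrod homotopy groups detect strong shape equivalences between finite-dimensional continua. He later extended this to locally connected local compacta with trivial $\pi_0$ and $\pi_1$, and asked whether the restriction on $\pi_1$ is needed. For a fine shape morphism $f$ between locally finite-dimensional local compacta we prove the following.

- If the spaces are connected and locally connected, and $f$ induces isomorphisms of Steenrod–Sitnikov homotopy groups, then $f$ is an equivalence. The same conclusion holds for compacta, connected or not.
- With no connectivity assumptions at all, $f$ is an equivalence iff it induces bijections on the homotopy sets and groups of spheroids parametrized by a convergent sequence.

The algebraic input is a Baire category argument. It shows that a morphism of towers of countable, possibly non-abelian, groups is trivial on $\lim^1$ iff it factors through a tower of epimorphisms.

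**Contents**

1. Introduction
2. Towers of countable groups
3. Spaces of approaching maps
4. Homotopy groups of the fiber
5. Components of the fiber
6. Whitehead theorems

## 1. Introduction

### A. Motivations

Most Whitehead theorems of shape theory assume that a morphism induces isomorphisms of homotopy pro-groups. Theorem 3.6 of [M1] needs only groups: a strong shape morphism between finite-dimensional continua that induces bijections on the Steenrod homotopy sets $\pi_n$, $n\ge0$, is an equivalence.

For a non-compact space these sets are direct limits over compact subsets. Their vanishing says that each spheroid dies in some compact subset. To construct an inverse morphism, one must kill infinitely many spheroids in the same compact subset. This paper establishes that uniformity.

### B. Basic notions

A *local compactum* is a locally compact separable metrizable space. It is *exhausted by continua* if each of its compact subsets lies in a compact connected subset. The spaces $X$ and $Y$ below are nonempty local compacta.

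Let $Q\subset\ell^2$ be the Hilbert cube, $\Omega=Q\times[0,\infty)$ and $M=\Omega\times[0,\infty]$. We metrize the last factor by $t\mapsto2^{-t-1}$. Then open balls in $M$ are connected and closed balls are compact. Embed $X$ as a closed subset of $\Omega$ and identify it with the Z-set $X\times\{\infty\}$ of $M$.

A map $M\setminus X\to M\setminus Y$ is *approaching* if it takes every sequence with a cluster point in $X$ to a sequence with a cluster point in $Y$. *Fine shape morphisms* $X\to Y$ are approaching maps up to approaching homotopy [M2]. For compacta they are the strong shape morphisms, that is, the Steenrod homotopy classes of [M1].

For a local compactum $K$, let $X^K$ be the Kan complex whose $q$-simplices are the approaching maps
$$K\times\Delta^q\times[0,\infty)\to M\setminus X.$$
Here "approaching" refers to sequences that cluster in $K\times\Delta^q\times\{\infty\}$. Vertices of $X^{pt}$ are called *rays*, and vertices of $X^K$ are *$K$-families of rays*.

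A point $x\in X$ gives the ray $\xi_x(t)=(x,t)$. The *Steenrod–Sitnikov homotopy set* $\pi_n(X,x)$ is $\pi_n(X^{pt},\xi_x)$. It is the direct limit of the Steenrod homotopy sets of the compact subsets of $X$ containing $x$. An approaching map $f$ acts by composition. In particular it induces maps $f_*\colon\pi_n(X,x)\to\pi_n(Y^{pt},f\xi_x)$, which are the usual ones when $f$ is pointed.

### C. Main results

**Theorem 1.1.** *Let $f\colon X\to Y$ be a fine shape morphism between locally finite-dimensional local compacta. Suppose that $f_*$ is a bijection on $\pi_n(X,x)$ for all $n\ge0$ and $x\in X$. Then $f$ is a fine shape equivalence in each of the following cases:*

*(a) $X$ and $Y$ are connected and locally connected;*

*(b) more generally, $X$ and $Y$ are exhausted by continua and $\pi_0(Y)$ is trivial;*

*(c) $X$ and $Y$ are compact.*

*In each case it suffices to use one point $x$ in each component of $X$.*

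Let $\mathbb N^+$ be the one-point compactification of $\mathbb N$.

**Theorem 1.2.** *A fine shape morphism $f\colon X\to Y$ between arbitrary locally finite-dimensional local compacta is an equivalence if and only if $X^{\mathbb N^+}\to Y^{\mathbb N^+}$ induces a bijection on $\pi_0$ and isomorphisms on all $\pi_n$ at all vertices.*

The parameter space $\mathbb N^+$ is the smallest possible. Every infinite compactum contains it, and finite sets do not suffice: there is a connected local compactum in the plane with all $\pi_n$ trivial but with nontrivial fine shape [M3; Example 2.1(b)]. The same example shows that "exhausted by continua" cannot be weakened to "connected" in 1.1(b).

If only one basepoint is used, the condition on $\pi_0$ in 1.1(b) cannot be dropped either [M3; Example 2.7]. A restriction on dimension is needed already for continua [M1; Remark after 3.5].

### D. Comparison with literature

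The pro-group Whitehead theorems can be found in [Mo] and [EG]. The version with Steenrod homotopy groups is due to Koyama [Koy] under additional hypotheses, and to Melikhov [M1; Theorem 3.6] for all finite-dimensional continua. The latter is the connected case of 1.1(c). It also specifies a finite range of $n$, which we do not keep track of here.

The closest earlier result is the Whitehead theorem of [M3; §1.3]. It is 1.1(a) for finite-dimensional spaces with trivial $\pi_1$. Problem 1.8 of [M3] asks whether connectedness suffices, and 1.1(a) answers it affirmatively. Theorem 1.2 gives an answer to Problem 1.9 there, which asks for an algebraic characterization of the equivalences between connected finite-dimensional local compacta. Corollary 2.5 answers Problems 1.3 and 1.4, whose abelian cases are proved in [M3].

Theorem 2.3 is a relative form of the Gray–Geoghegan lemma [G], [Ge]. The use of Baire category follows [M1; Lemma 3.7(b)], and $\lim^1$ is studied as the orbit set of a Polish group action in [BLP]. The complexes $X^K$ play a role similar to that of Zemlyanoy's representing space [Z]. The passage to simplicial bonding maps in Lemma 3.3 is due to Kodama [Ko]. The idea of testing on profinite sets, and on $\mathbb N^+$ in particular, is borrowed from the condensed mathematics of Clausen and Scholze; see [Ma] for its relation to shape. No results of that theory are used.

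### E. Synopsis

§2 is purely algebraic. In §3 the theorems are reduced to two conditions, $(\alpha_S)$ and $(\beta_S)$, on families of rays parametrized by zero-dimensional compacta $S$. In §4 and §5 these conditions are reduced to the case $S=\mathbb N^+$. The proofs are completed in §6.

## 2. Towers of countable groups

A *tower* is an inverse sequence, and a *thread* is an element of its limit. We denote an element and its images under bonding maps by the same letter.

Let $G$ be a tower of countable groups. The group $\prod G_i$ acts by homeomorphisms on the Polish space $Z(G)=\prod G_i$ by the formula
$$(z\cdot x)_i=x_i^{-1}z_ix_{i+1},$$
and $\lim^1G$ is the orbit set. Put $Z_m=\{z\mid z_i=1\text{ for }i<m\}$. Any cylinder $\{z\mid z_i=a_i\text{ for }i<m\}$ is carried onto $Z_m$ by the element $x$ with $x_i=a_i\cdots a_{m-1}$ for $i<m$ and $x_i=1$ for $i\ge m$. We use the fact that analytic sets have the Baire property [Ke; 21.6].

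**Lemma 2.1.** *Let $T$ be a countable $G_n$-set and $D\subset Z(G)$ an invariant non-meager set. Let $\sigma\colon D\to T$ have analytic point-inverses and satisfy $\sigma(z\cdot x)=x_n^{-1}\sigma(z)$. Then there is a unique $t\in T$ such that $\sigma^{-1}(t)$ is comeager in $Z_m$ for some $m\ge n$. For such $m$, the group $G_m$ fixes $t$.*

*Proof.* Some point-inverse is non-meager, hence comeager in a cylinder. Moving that cylinder onto a $Z_m$ gives $t$. Uniqueness holds because the $Z_m$ are nested clopen sets.

Given $g\in G_m$, let $x_i=g$ for $i\le m$ and $x_i=1$ for $i>m$. Then $x$ preserves $Z_m$ and carries $\sigma^{-1}(t)$ onto $\sigma^{-1}(g^{-1}t)$. By uniqueness, $g^{-1}t=t$. ∎

**Twisted threads.** Suppose that $G$ acts on a tower of sets $T$, levelwise and compatibly with the bonding maps. For $z\in Z(G)$, a *$z$-thread* is a sequence $t_i\in T_i$ with $t_i=z_it_{i+1}$ for all $i$. If $(t_i)$ is a $z$-thread, then $(x_i^{-1}t_i)$ is a $(z\cdot x)$-thread.

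**Lemma 2.2.** *Let $T\to T'$ be an equivariant level map of towers of countable sets. Suppose that $T$ has a $z$-thread for a non-meager set of $z$, and that for each $z$ all $z$-threads of $T$ have the same image in $T'$. Then $T'$ has a thread each of whose terms is fixed by some $G_m$.*

*Proof.* Let $D$ be the set of all $z$ for which $T$ has a $z$-thread, and let $\sigma_n(z)\in T'_n$ be the $n$th term of the common image. The point-inverses of $\sigma_n$ are projections of closed subsets of $Z(G)\times\prod T_i$. So Lemma 2.1 applies and gives $t_n\in T_n'$. On $D\cap Z_{n+1}$ the map $\sigma_n$ is the image of $\sigma_{n+1}$. Hence $t_n$ is the image of $t_{n+1}$. ∎

**Theorem 2.3.** *Let $G\to H$ be a level morphism of towers of countable groups, and let $L_n$ be the image of $\lim H$ in $H_n$. The following are equivalent:*

*(i) the map $\lim^1G\to\lim^1H$ is trivial;*

*(ii) the set of $z\in Z(G)$ with trivial image in $\lim^1H$ is non-meager;*

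*(iii) for each $n$ there is an $m\ge n$ such that $G_m$ maps into $L_n$.*

*Proof.* The bonding maps of $L$ are onto, so $\lim^1L$ is trivial. This gives (iii)⇒(i), and (i)⇒(ii) is clear.

Assume (ii), and let $G$ act on $T=H$ and $T'=H/L$ by left multiplication. A $z$-thread of $H$ exists precisely when $z$ is trivial in $\lim^1H$. Any two $z$-threads differ by right multiplication by an element of $\lim H$. So Lemma 2.2 gives a thread of cosets $h_nL_n$, each fixed by some $G_m$.

Each of these cosets maps onto the preceding one, so they contain a thread of $H$. Hence $h_nL_n=L_n$. A group that fixes this coset maps into $L_n$. ∎

**Lemma 2.4.** *Let $G\to H$ satisfy 2.3(iii), and let $\lim H$ be the union of closed subgroups $\Lambda_0\subset\Lambda_1\subset\cdots$.*

*(a) Some $\Lambda_l$ contains the kernel of some projection $\lim H\to H_i$.*

*(b) Suppose that the image of each $G_{m+1}\to G_m$ lies in a finitely generated subgroup. Then there is an $l$ such that, for each $n$, some $G_m$ maps into the image of $\Lambda_l$ in $H_n$.*

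*Proof. (a)* By Baire's theorem some $\Lambda_l$ has an interior point, and so is open. ∎

*(b)* Take $l$ and $i$ from (a), and let $G_r$ map into $L_i$. Let $F\subset G_r$ be a finitely generated subgroup containing the image of $G_{r+1}$. Increase $l$ so that the image of $\Lambda_l$ in $H_i$ contains that of $F$.

Given $n\ge i$, choose $m>r$ such that $G_m$ maps into $L_n$. The image of any $g\in G_m$ in $H_n$ is the $n$th term of a thread. This thread agrees at level $i$ with an element of $\Lambda_l$, so it lies in $\Lambda_l$. ∎

**Corollary 2.5.** *Let $G_{*0}\to G_{*1}\to\cdots$ be level morphisms of towers of countable groups, with $\operatorname{colim}_k\lim^1_iG_{ik}$ trivial. Fix $j$.*

*(a) For some $k$, the morphism $G_{*j}\to G_{*k}$ satisfies the conditions of Theorem 2.3.*

*(b) Suppose that $\operatorname{colim}_k\lim_iG_{ik}$ is also trivial. Then there are $i$ and $l$ such that, for each $n$ and all large $m$,*
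$$\ker(G_{mj}\to G_{ij})\subset\ker(G_{mj}\to G_{nl}).$$

*(c) If moreover all $G_{ik}$ are finitely generated, there is an $l$ such that $G_{mj}\to G_{nl}$ is trivial for each $n$ and all large $m$.*

*Proof. (a)* The space $Z(G_{*j})$ is the union over $k$ of the sets of elements that die in $\lim^1G_{*k}$. One of these sets is non-meager. ∎

*(b), (c)* Take $k$ from (a), and apply Lemma 2.4 to the kernels $\Lambda_l$ of $\lim G_{*k}\to\lim G_{*l}$. Its part (b) gives (c).

For (b), take $i$ and $l$ from 2.4(a). Let $n\ge i$ and let $m$ be large. If $g\in G_{mj}$ is trivial in $G_{ij}$, its image in $G_{nk}$ is a term of a thread that is trivial at level $i$. That thread lies in $\Lambda_l$. ∎

## 3. Spaces of approaching maps

**Lemma 3.1.** *For a local compactum $K$, restriction to $K\times[0,\infty)$ is a bijection from the set of fine shape morphisms $K\to X$ onto $\pi_0(X^K)$.*

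For compacta this is [M1; Proposition 2.4].

*Proof.* Let $\lambda\colon\Omega\to[0,\infty]$ be continuous with $\lambda^{-1}(\infty)=K$. The formula $r(c,t)=(c,\min(t,\lambda(c)))$ retracts $M\setminus K$ onto a set $R_\lambda\subset\Omega\times[0,\infty)$ containing $K\times[0,\infty)$. Moving along the second coordinate gives an approaching homotopy from the identity to $r$.

Let $P$ be a compactum, and let $\Phi\colon\Omega\times[0,\infty)\times P\to M\setminus X$ be approaching on $K\times[0,\infty)\times P$. We claim that it is approaching on $R_\lambda\times P$ for some $\lambda$. Choose $\delta_n$ strictly decreasing to $0$ so that
$$d(\Phi(c,t,p),\Phi(c',t,p))<1/n\quad\text{whenever } c\in Q\times[0,n],\ d(c,c')\le\delta_n,\ t\le n+1.$$
Put $\lambda(c)=\mu(d(c,K))$, where $\mu$ is continuous and decreasing with $\mu(\delta_n)=n$. The claim follows by comparing $c$ with a nearest point $c'\in K$.

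Now $M\setminus X$ is an absolute retract. So every vertex of $X^K$ extends to such a $\Phi$ with $P=pt$, and $\Phi r$ is an approaching extension of it to $M\setminus K$. This proves surjectivity. Injectivity follows in the same way, with $P=[0,1]$ and $\Phi$ prescribed at the two ends. ∎

**Levels and stages.** From now on fix an approaching map $f\colon M\setminus X\to M\setminus Y$. Write $O_i$ for the open $2^{-i}$-neighborhood in $M$. Choose nonempty compacta $X_0\subset X_1\subset\cdots$, cofinal among the compact subsets of $X$, and put
$$U_{ik}=O_i(X_k)\setminus X.$$
Since $f$ is approaching, the sets $\overline{f(U_{ik})}$ are compact, and their intersection over $i$ lies in $Y$. Choose a cofinal sequence of compacta $Y_0\subset Y_1\subset\cdots$ in $Y$ such that $Y_k$ contains this intersection, and put
$$V_{ik}=O_i\big(Y_k\cup f(U_{ik})\big)\setminus Y.$$
We call $i$ the *level* and $k$ the *stage*. For fixed $k$, the neighborhoods in these two formulas form bases of neighborhoods of $X_k$ and $Y_k$.

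Deleting a Z-set does not change the homotopy type of an open set. So $U_{ik}$ and $V_{ik}$ are separable ANRs with finitely many components, and they are connected when $X_k$ and $Y_k$ are connected. Each neighborhood has compact closure in the preceding one. Hence $V_{i+1,k}\to V_{ik}$ factors up to homotopy through a compact polyhedron, and its image on $\pi_1$ lies in a finitely generated subgroup.

For compact $K$, a simplex of $X^K$ *has stage $k$* if it maps $K\times\Delta^q\times[i,\infty)$ into $U_{ik}$ for all $i$. These simplices form the usual model of $\operatorname{holim}_i\operatorname{Map}(K,U_{ik})$, where $\operatorname{Map}$ is the singular complex of the mapping space. The same terminology applies to $Y$, and $f$ preserves stages.

**Lemma 3.2.** *The simplices whose restriction to each compact subset of $K$ has some stage form a Kan subcomplex of $X^K$, and its inclusion is a weak equivalence. The same holds for $Y^K$.*

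*Proof.* Horns are filled using retractions of simplices onto horns. Let $\phi$ be any simplex, and exhaust $K$ by compacta $K_r\subset\operatorname{Int}K_{r+1}$. Since $\phi$ is approaching, there are $k(r)$ and $t_{ir}$ such that $\phi$ maps $K_r\times\Delta^q\times[t_{ir},\infty)$ into $U_{i,k(r)}$.

Choose a continuous $\tau(a,t)\ge t$ that exceeds $t_{ir}$ whenever $a\in K_r\setminus K_{r-1}$ and $t\in[i,i+1]$. Moving $t$ linearly to $\tau(a,t)$ deforms $\phi$ into the subcomplex. Faces already in the subcomplex stay in it. So all relative homotopy sets vanish. ∎

Henceforth $X^K$ and $Y^K$ denote these subcomplexes. Thus for compact $K$,
$$X^K=\operatorname{colim}_k\operatorname{holim}_i\operatorname{Map}(K,U_{ik}).\tag{$*$}$$

**Lemma 3.3.** *Suppose that $X^S\to Y^S$ is a weak equivalence for every zero-dimensional compactum $S$. Then so is $X^K\to Y^K$ for every locally finite-dimensional local compactum $K$. If $X$ and $Y$ are locally finite-dimensional, then $f$ is a fine shape equivalence.*

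*Proof.* Call $K$ *good* if $X^K\to Y^K$ is a weak equivalence. For compacta $A\subset K$, the restriction $X^K\to X^A$ is a Kan fibration. This follows from Borsuk's homotopy extension theorem, applied first at the integer times and then on the intervals $[i,i+1]$. Also, for a map $A\to B$ of compacta,
$$X^{K\cup_AB}=X^K\times_{X^A}X^B.$$
Hence $K\cup_AB$ is good if $K$, $A$ and $B$ are good.

Next, goodness of a compactum depends only on its shape. Indeed, let $K$ be the limit of a tower $P$ of compact polyhedra. Let $P_{[q,\infty)}$ be the tails of its mapping telescope, and $P_{[q,\infty]}$ their compactifications by $K$ [M1; §2]. For an ANR $U$, consider the restrictions
$$\operatorname{Map}(K,U)\leftarrow\operatorname{colim}_q\operatorname{Map}(P_{[q,\infty]},U)\to\operatorname{colim}_q\operatorname{Map}(P_{[q,\infty)},U).$$
The first is a weak equivalence by neighborhood extension. The second is one because $P_{[q,\infty)}\subset P_{[q,\infty]}$ is a homotopy equivalence. The last term is invariant, naturally in $U$, under proper homotopy equivalences of telescopes. Now apply $(*)$.

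We show by induction on $d$ that a compactum $K$ of dimension at most $d$ is good. The case $d=0$ is the hypothesis. In general, write $K$ as the limit of a tower of compact polyhedra of dimension at most $d$. Successive simplicial approximation of the bonding maps preserves the shape of the limit [M1; Proposition 2.6]. So we may assume that these maps are simplicial. Order the vertices, level by level, so that they are also weakly monotone.

Let $K'$ be the limit of the $(d-1)$-skeleta. Let $S$ be the limit of the finite sets of weakly increasing $(d+1)$-tuples of vertices that span a simplex. Let $S_0\subset S$ be the closed set of threads having a repeated vertex at every level. Then
$$K=(S\times\Delta^d)\cup_AK',\qquad A=(S_0\times\Delta^d)\cup_{S_0\times\partial\Delta^d}(S\times\partial\Delta^d).$$
The spaces $S\times\Delta^d$ and $S_0\times\Delta^d$ have the shape of zero-dimensional compacta. The spaces $K'$, $S\times\partial\Delta^d$ and $S_0\times\partial\Delta^d$ have dimension less than $d$. So $A$ is good, and then $K$ is good.

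A general $K$ is exhausted by finite-dimensional compacta $K_r\subset\operatorname{Int}K_{r+1}$. Then $X^K$ is the limit of the tower of fibrations $X^{K_r}$, and similarly for $Y$. Hence $K$ is good.

Finally, by Lemma 3.1, composition with $f$ is bijective on the fine shape morphisms out of any good space. If $X$ and $Y$ are good, it follows that $f$ is invertible. ∎

**Coefficient systems.** Consider the homotopy fibers of $f\colon U_{ik}\to V_{ik}$. Their sets of components form a covering $T_{ik}\to V_{ik}$ with countable, possibly empty, fibers. The canonical lift $U_{ik}\to T_{ik}$ of $f$ is bijective on components, so $T_{ik}$ has finitely many components.

For $q\ge1$, let $A^q_{ik}$ be the local system on $U_{ik}$ whose stalk at $u$ is $\pi_q$ of the homotopy fiber over $f(u)$, based at $u$. Its stalks are countable groups. Inclusions induce maps $T_{mj}\to T_{nk}$ and $A^q_{mj}\to A^q_{nk}$ for $m\ge n$ and $j\le k$.

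From now on $S$ denotes a zero-dimensional compactum. Let $\xi$ and $\eta$ be $S$-families of rays of stage $j$ in $X$ and $Y$, respectively, and let $k\ge j$. We write:

- $A^q_{ik}(\xi)$ for the group of sections of $A^q_{ik}$ along $\xi|_{S\times[i,\infty)}$;
- $T_{ik}(\eta)$ for the set of lifts of $\eta|_{S\times[i,\infty)}$ to $T_{ik}$.

An element of $\lim_iT_{ik}(\eta)$ is a *$k$-thread over $\eta$*.

The following observation will be called *local constancy*. A finite diagram of these systems, of levels at most $m$, is pulled back to $S$ from $U_{mj}$ or $V_{mj}$ by evaluation at time $m$. So it is constant on the pieces of a finite clopen partition of $S$. Up to isomorphism, the diagram of stalks at $s$ depends only on the component containing $\xi(s,m)$ or $\eta(s,m)$. In particular, the sets of sections are countable, and a section that lifts in every stalk lifts globally.

**Lemma 3.4.** *The map $X^S\to Y^S$ is a weak equivalence iff both of the following hold:*

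*$(\alpha_S)$ $\operatorname{colim}_k\lim_iT_{ik}(\eta)$ is a single point for every $S$-family $\eta$;*

*$(\beta_S)$ $\operatorname{colim}_k\lim_iA^q_{ik}(\xi)$ and $\operatorname{colim}_k\lim^1_iA^q_{ik}(\xi)$ are trivial for every $S$-family $\xi$ and every $q\ge1$.*

*Proof.* By $(*)$, the homotopy fiber over $\eta$ is $\operatorname{colim}_kF_k$. Here $F_k=\operatorname{holim}_iF_{ik}$, and $F_{ik}$ is the homotopy fiber of $\operatorname{Map}(S,U_{ik})\to\operatorname{Map}(S,V_{ik})$ over $\eta(\cdot,i)$.

Thus $F_{ik}$ is the space of sections of a fibration over $S$. This fibration is fiber homotopy trivial over the pieces of a clopen partition, and its fibers have the homotopy types of CW complexes. Since $S$ is zero-dimensional, $\pi_0F_{ik}=T_{ik}(\eta)$. Likewise, a vertex of $F_k$ is a family $\xi$ together with a homotopy $f\xi\simeq\eta$, and at this vertex $\pi_qF_{ik}=A^q_{ik}(\xi)$.

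By the Milnor sequences [BK; IX.3.1], the map $\pi_0F_k\to\lim_iT_{ik}(\eta)$ is onto, and its point-inverse through such a vertex is $\lim^1_iA^1_{ik}(\xi)$. For $q\ge1$ there are exact sequences
$$1\to{\lim_i}^1A^{q+1}_{ik}(\xi)\to\pi_qF_k\to\lim_iA^q_{ik}(\xi)\to1.$$
Pass to the direct limit over $k$, noting that every $\xi$ occurs for $\eta=f\xi$. ∎

## 4. Homotopy groups of the fiber

**Lemma 4.1.** *Let $E_1,E_2,\dots$ be subsets of $S$ such that the image of every map $\mathbb N^+\to S$ lies in one of them. Then $S$ has a finite clopen partition each of whose pieces lies in one of them.*

*Proof.* Suppose that $s$ is interior to no $E_r$. Then there are points $s_r\notin E_r$ converging to $s$, contrary to the hypothesis. So the interiors of the $E_r$ cover $S$. ∎

**Proposition 4.2.** *Assume $(\beta_{pt})$. Assume also that either $(\beta_{\mathbb N^+})$ holds or all $U_{ik}$ are connected. Then $(\beta_S)$ holds for all $S$.*

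*Proof.* Fix $q$ and omit it from the notation. Fix an $S$-family $\xi=(\xi_s)$. All stages below are at least as large as that of $\xi$. Consider two conditions on $s\in S$:

- $D(j,k;i,n,m)$: every element of $A_{mj}(\xi_s)$ that is trivial in $A_{ij}(\xi_s)$ is trivial in $A_{nk}(\xi_s)$.
- $M(j,k;n,m)$: the image of $A_{mj}(\xi_s)$ in $A_{nk}(\xi_s)$ lies in the image of $A_{pk}(\xi_s)$ for every $p\ge n$.

We first claim:

(1) *For each $j$ and each map $c\colon\mathbb N^+\to S$ there are $i$ and $k$ such that, for each $n$, both conditions hold on all of $c(\mathbb N^+)$ for some $m$.*

If $(\beta_{\mathbb N^+})$ holds, apply Corollary 2.5(a,b) to the groups $A_{ik}(\xi c)$, and pass to stalks by local constancy. If the $U_{ik}$ are connected, apply it to a single ray $\xi_s$. By local constancy the conditions then do not depend on $s$. This proves (1).

Apply Lemma 4.1 to the sets $\{s\mid\forall n\,\exists m\ D(j,k;i,n,m)\}$, indexed by $(i,k)$. These sets increase with $i$ and $k$, so one of them is all of $S$. Moreover, $D$ is an open condition on $s$ and persists as $m$ increases. By compactness, $m$ can be chosen independently of $s$. Thus:

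(2) *For each $j$ there are $i(j)$ and $j^+$ such that, for each $n$, the condition $D(j,j^+;i(j),n,m)$ holds on all of $S$ for large $m$.*

Let $a\in\lim_iA_{ij}(\xi)$ and $s\in S$. By $(\beta_{pt})$, the value of $a$ at $s$ dies at some stage $k$. Then the term of $a$ in $A_{i(k),k}(\xi)$ is trivial on a neighborhood of $s$. By (2), all of $a$ is trivial on that neighborhood at stage $k^+$. By compactness, $a$ dies at a finite stage. So the colimit of the inverse limits is trivial.

To treat $\lim^1$, fix $j$. Apply (1) and Lemma 4.1 to the sets where $M(j,k;i(k),m)$ holds, indexed by $(k,m)$. Working on each clopen piece separately, we may assume that one such condition holds on all of $S$.

Given $n$, take $m'\ge m$ so large that $D(k,k^+;i(k),n,m')$ holds on $S$. Let $a\in A_{m'j}(\xi)$. For each $p\ge m'$, local constancy gives $b_p\in A_{pk}(\xi)$ with the same image as $a$ in $A_{i(k),k}(\xi)$. By (2), for each $r$ the image of $b_p$ in $A_{r,k^+}(\xi)$ is independent of $p$ for large $p$. These eventual values form a thread, and its $n$th term is the image of $a$ by the choice of $m'$.

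So $A_{*j}(\xi)\to A_{*,k^+}(\xi)$ satisfies 2.3(iii), and is therefore trivial on $\lim^1$. ∎

## 5. Components of the fiber

The fibers of $T_{ik}$ carry no group structure, so they need a separate argument. We use two operations on rays.

**Splicing.** For a ray $\eta$, the sets $T_{ik}(\eta)$ depend only on the germ of $\eta$ at infinity, by unique path lifting. Let $\eta$ and $\eta'$ have stage $j$, and let $u\in T_{mj}(\eta)$ and $u'\in T_{mj}(\eta')$ lie in the same component of $T_{mj}$. Replace $\eta'|_{[0,m+1]}$ by $\eta|_{[0,m]}$ followed by the projection of a path from $u(m)$ to $u'(m+1)$. This preserves the stage and the germ of $\eta'$. Afterwards $\eta'=\eta$ on $[0,m]$ and $u'(m)=u(m)$.

Similarly, let $(C_m)$ be a thread of components of the spaces $T_{mj}$. Joining points of consecutive $C_m$ by paths, we obtain a ray with a $j$-thread $t$ over it such that each $t_m$ lies in $C_m$. We say that $t$ *runs in* $(C_m)$.

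**Twisting.** Let $W_m\supset W_{m+1}\supset\cdots$ be connected separable ANRs, and let $w\colon[m,\infty)\to W_m$ satisfy $w([p,\infty))\subset W_p$. The groups $G_p=\pi_1(W_p,w(p))$ form a tower. For $z\in Z(G)$, form $w_z$ by inserting a loop representing $z_p$ at the start of each $w|_{[p,p+1]}$.

Given a tower of coverings of the $W_p$, the compatible systems of lifts of the tails of $w_z$ are precisely the $z$-threads of the tower of fibers over the points $w(p)$.

*For the rest of this section, assume $(\alpha_{pt})$ and $(\alpha_{\mathbb N^+})$.*

**Lemma 5.1.** *For each $j$ there are $\iota(j)$ and $j^*\ge j$ such that any two $j$-threads over a ray of stage $j$ that agree at level $\iota(j)$ become equal at stage $j^*$.*

*Proof.* Suppose not. Then for each $r\ge j$ there is a ray $\eta_r$ with two $j$-threads $t^r$ and $u^r$ that agree at level $r$ and are distinct at stage $r$.

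Each $T_{rj}$ has finitely many components. Passing to a subsequence, we may therefore assume that the level $r$ terms of $t^r,t^{r+1},\dots$ lie in one component. Splicing successively, we arrange that $\eta_{r+1}=\eta_r$ on $[0,r]$ and $t^{r+1}_r(r)=t^r_r(r)$.

Now the rays $\eta_r$ converge to a ray, and both $t^r$ and $u^r$ converge to a thread over it. We obtain two threads over an $\mathbb N^+$-family that remain distinct at all stages. This contradicts $(\alpha_{\mathbb N^+})$. ∎

**Lemma 5.2.** *Let $(C_m)$ be a thread of components of the $T_{mj}$. There is a $k\ge j$ such that for each $n$ there is an $m\ge n$ with the following property. For every ray $\eta'$ of stage $j$, every $u\in T_{mj}(\eta')$ lying in $C_m$ agrees in $T_{nk}(\eta')$ with some $k$-thread over $\eta'$.*

*Proof.* Choose a $j$-thread $t$ running in $(C_m)$, over some ray $\eta$. If the assertion fails, then for each $k\ge j$ there is an $n_k$ such that every $m\ge\max(k,n_k)$ has a counterexample $(\eta_{km},u_{km})$. By splicing, assume that $\eta_{km}=\eta$ on $[0,m]$ and $u_{km}(m)=t_m(m)$.

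Only finitely many of the pairs $(k,m)$ have a given $m$. So all the $\eta_{km}$ together form one $\mathbb N^+$-family, with limit $\eta$. By $(\alpha_{\mathbb N^+})$ there is a $k$-thread over this family for some $k$. By $(\alpha_{pt})$ we may increase $k$ so that it restricts to $t$ over $\eta$.

Consider its level $n_k$ term at time $n_k$. All the rays $\eta_{km}$ with this $k$ pass through $\eta(n_k)$ at that time. By continuity, for large $m$ the value of the term over $\eta_{km}$ equals its value over $\eta$. So the thread agrees with $u_{km}$ in $T_{n_k,k}(\eta_{km})$, a contradiction. ∎

Lemma 5.1 concerns only those points of $T_{pj}$ that belong to threads. The next lemma removes this restriction.

**Lemma 5.3.** *For each $j$ there are $i$ and $j'$ such that, for each $n$ and all large $p$, any two points of $T_{pj}$ with the same image in $T_{ij}$ have the same image in $T_{nj'}$.*

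*Proof.* Fix a thread of components $(C_m)$, and take $k$ from Lemma 5.2. Put $l=k^*$ and $h=\max(\iota(k),\iota(l))$. Let $m\ge h$ be given by Lemma 5.2 for the level $h$. We shall prove:

(†) *For each $n\ge m$ and all large $p$, any two points of $T_{pj}$ that map to the same point of $C_m$ have the same image in $T_{n,l^*}$.*

The lemma follows from this. Indeed, the space of threads of components is compact, so finitely many of the components $C_m$ so obtained cover it. Take for $i$ and $j'$ the largest of the corresponding $m$ and $l^*$.

Suppose that (†) fails for some $n$. By König's lemma there are threads of components $(C'_p)$ and $(C''_p)$ such that $C_p'\times C_p''$ contains a counterexample for each $p\ge n$. The images of $C'_p$ and $C''_p$ in $C_m$ intersect. So they lie in a single component $W_p$ of the preimage of $V_{pj}$ in $C_m$, and $W_{p+1}\subset W_p$. Choose $j$-threads $t'$ and $t''$ running in $(C'_p)$ and $(C''_p)$, over rays $\eta'$ and $\eta''$.

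Let $G_p=\pi_1(W_p)$ for $p\ge n$, based along $w=t'_m$. Let $E_p$ be the covering of $W_p$ whose fiber over $v$ consists of the points of $T_{pk}$ having the same image as $v$ in $T_{hk}$. Define $E'_p$ in the same way, with $l$ in place of $k$.

For each $z\in Z(G)$, the twisted ray $w_z$ is a lift to $C_m$ of the tail of a ray of stage $j$. Hence the tower of fibers of $E$ has a $z$-thread, by Lemma 5.2. By Lemma 5.1, all its $z$-threads have the same image in $E'$.

Lemma 2.2 now gives a thread in the fibers of $E'$ whose $r$th term is fixed by some $G_{p(r)}$. That term extends to a section over $W_{p(r)}$. So we obtain continuous maps
$$\sigma_r\colon W_{p(r)}\to T_{rl}$$
that agree at level $h$ with the natural map $C_m\to T_{hl}$. By connectedness, $\sigma_{r+1}$ projects to $\sigma_r$ on $W_p$ for large $p$.

Composing the $\sigma_r$ with the tails of $t'_m$ and $t''_m$ gives $l$-threads over $\eta'$ and $\eta''$. They agree with $t'$ and $t''$, respectively, at level $h\ge\iota(l)$. By Lemma 5.1 they equal $t'$ and $t''$ at stage $l^*$.

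Now let $p$ be large. The natural map $C'_p\to T_{n,l^*}$ and the composition
$$C'_p\to W_p\xrightarrow{\sigma_n}T_{nl}\to T_{n,l^*}$$
lift the same map to $V_{n,l^*}$, and they agree along $t'_p$. Hence they coincide. The same holds for $C''_p$. So a point of $C'_p$ and a point of $C''_p$ with the same image in $W_p$ have the same image in $T_{n,l^*}$. This contradicts the choice of $C'_p$ and $C''_p$. ∎

**Proposition 5.4.** *Condition $(\alpha_S)$ holds for all $S$.*

*Proof.* Let $\eta=(\eta_s)$ be an $S$-family. Suppose that two threads over $\eta$ differ at each stage $r$, say at the point $s_r$. Then their restrictions to a convergent subsequence of $(s_r)$ contradict $(\alpha_{\mathbb N^+})$. This proves uniqueness.

For existence, it suffices to find a thread over a clopen neighborhood of a given $s_0\in S$. By $(\alpha_{pt})$ there is a $j$-thread $t$ over $\eta_{s_0}$, where we may assume that $\eta$ has stage $j$. Let $t$ run in $(C_m)$. Take $k$ from Lemma 5.2. Take $i$ and $k'$ from Lemma 5.3, applied to the stage $k$. Finally, take $m$ from Lemma 5.2 for the level $i$.

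The lift $t_m$ extends to a lift $u$ into $C_m$ over a clopen neighborhood $S'$ of $s_0$. For each $s\in S'$ choose a $k$-thread $t^s$ over $\eta_s$ that agrees with $u$ at level $i$. We claim that the images of the $t^s$ at stage $k'$ depend continuously on $s$.

Given $n$ and $s$, take $p$ from Lemma 5.3, and extend $t^s_p$ to a continuous lift $v$ near $s$. For $s'$ near $s$, both $v$ and $t^{s'}_p$ agree with $u$ over $\eta_{s'}$ at level $i$. So they have the same image in $T_{nk'}$. This proves the claim, and gives a $k'$-thread over $S'$. ∎

## 6. Whitehead theorems

*Proof of Theorem 1.2.* A fine shape equivalence induces a homotopy equivalence $X^K\to Y^K$ for every $K$.

Conversely, suppose that $X^{\mathbb N^+}\to Y^{\mathbb N^+}$ is a weak equivalence. Then so is its retract $X^{pt}\to Y^{pt}$. By Lemma 3.4 and Propositions 4.2 and 5.4, so is $X^S\to Y^S$ for all $S$. Now apply Lemma 3.3. ∎

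For Theorem 1.1 we need another way to obtain $(\alpha_S)$.

**Lemma 6.1.** *Suppose that $T_{ij}(\eta)$ is nonempty for all $i$, $j$ and every ray $\eta$ of stage $j$. Suppose also that for each $j$ there is an $l$ such that, for each $n$ and all large $m$, the map $T_{mj}\to T_{nl}$ is constant on each fiber. Then $(\alpha_S)$ holds for all $S$.*

*Proof.* Let $\eta$ be an $S$-family of stage $j$. By local constancy each $T_{mj}(\eta)$ is nonempty. For large $m$, its image in $T_{nl}(\eta)$ is a single element. These elements form an $l$-thread, which is the image of every $j$-thread. ∎

*Proof of Theorem 1.1.* By Lemmas 3.3 and 3.4, it suffices to verify $(\alpha_S)$ and $(\beta_S)$ for all $S$.

*(b)* Choose the $X_k$ and $Y_k$ connected, with $x\in X_0$. Then all $U_{ik}$, $V_{ik}$ and $T_{ik}$ are connected, and the fibers of $T_{ik}$ are nonempty. The complexes $X^{pt}$ and $Y^{pt}$ are connected too. So the hypothesis at the single point $x$ makes $X^{pt}\to Y^{pt}$ a weak equivalence. Thus $(\alpha_{pt})$ and $(\beta_{pt})$ hold, and Proposition 4.2 gives $(\beta_S)$.

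Let $G_{ik}=\pi_1(V_{ik})$, based along $\eta=f\xi_x$. By $(*)$, the set $\operatorname{colim}_k\lim^1_iG_{ik}$ equals $\pi_0(Y)$, and so is trivial. Given $j$, Corollary 2.5(a) provides a $k$ such that $G_{*j}\to G_{*k}$ satisfies 2.3(iii).

For $l\ge k$, the group $\lim G_{*k}$ acts by monodromy on the $l$-threads over $\eta$. Let $\Lambda_l$ be the stabilizer of the thread determined by $\xi_x$. These are closed subgroups increasing with $l$, and by $(\alpha_{pt})$ their union is the whole group.

By Lemma 2.4(b) there is an $l$ such that, for each $n$, some $G_{mj}$ fixes the term of this thread in $T_{nl}(\eta)$. But $G_{mj}$ acts transitively on $T_{mj}(\eta)$. Hence $T_{mj}\to T_{nl}$ is constant on one fiber, and by connectedness of $V_{mj}$ on every fiber. Lemma 6.1 gives $(\alpha_S)$. ∎

*(a)* A connected, locally connected local compactum is path connected and locally path connected. Each of its nonempty compact subsets is an image of the Cantor set, and such a map extends over $[0,1]$ by filling the small gaps with small paths. The image of $[0,1]$ is a continuum, and it has trivial Steenrod $\pi_0$, since that property passes to continuous images of compacta [M1; Theorem 8.2]. So (b) applies. ∎

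*(c)* Take $X_k=X$ and $Y_k=Y$, and omit the stage from the notation. Components of $X$ correspond to threads of components of the $U_p$, and hence of the $T_p$.

Let $x$ be one of the chosen basepoints. The homotopy fiber of $X^{pt}\to Y^{pt}$ over $f\xi_x$ is weakly contractible. By the proof of Lemma 3.4, there is exactly one thread over $f\xi_x$, and each tower $A^q_*(\xi_x)$ has trivial $\lim$ and $\lim^1$.

By Theorem 2.3, applied to the identity, $A^q_m(\xi_x)\to A^q_n(\xi_x)$ is trivial for each $n$ and all large $m$. The same then holds over the whole component of $U_m$ containing $\xi_x(m)$. The space of components of $X$ is compact, so for given $q$ and $n$ a single $m$ works over all of $U_m$. This gives $(\beta_S)$.

Since $f_*$ is onto on $\pi_0$, there is a thread over every ray of $Y$. Since $f_*$ is injective on $\pi_0$, all threads over a given ray run in the same thread of components of the $T_p$.

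Fix a thread $(W_p)$ of components of the $V_p$ and a ray $w$ running in it, and let $G_p=\pi_1(W_p,w(p))$. Assign to $z\in Z(G)$ the component of $T_n$ containing the threads over $w_z$. Apply Lemma 2.1 to this map, with the trivial action. An invariant set that is comeager in $Z_m$ is comeager in every cylinder of the same length, and so in $Z(G)$. We therefore obtain a thread of components $(C_p)$ in which the threads over $w_z$ run for a comeager set of $z$.

Let $F_p$ be the fiber of $C_p$ over $w(p)$, a transitive $G_p$-set. Fix $n$. For $a\in F_n$, let $E_a$ be the set of $z$ for which $F$ has a $z$-thread with $n$th term $a$. These countably many sets cover a comeager set, so one of them is dense in a cylinder. Translating the cylinder, we find an $a$ and an $m\ge n$ such that $E_a$ is dense in $Z_m$.

Given $g\in G_m$ and $p>m$, choose $z\in E_a\cap Z_m$ with $z_m=g^{-1}$ and $z_{m+1}=\dots=z_{p-1}=1$. The corresponding $z$-thread shows that $a$ lies in the image of $F_m$ and that $ga$ lies in the image of $F_p$. Hence $F_m$ and $F_p$ have the same image $G_ma$ in $F_n$.

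So the fibers of $(C_p)$ satisfy the Mittag-Leffler condition. By connectedness of the $W_p$, they do so along every ray running in $(W_p)$. Every such ray therefore has a thread running in $(C_p)$. It follows that $(C_p)$ is the only thread of components over $(W_p)$.

Let $x$ be the basepoint in the component of $X$ corresponding to $(C_p)$. Along $f\xi_x$, the fibers of $(C_p)$ form a Mittag-Leffler tower with a single thread. So for each $n$, some $C_m\to C_n$ is constant on fibers. By König's lemma, for large $p$ all components of $T_p$ over $W_p$ map into $C_m$. Then $T_p\to T_n$ is constant on each fiber over $W_p$.

Finally, the space of threads $(W_p)$ is compact, so a single $p$ works over all of $V_p$. Lemma 6.1 gives $(\alpha_S)$. ∎

*Remark.* One intermediate question is not settled here. Suppose that $X$ and $Y$ are locally finite-dimensional and exhausted by continua, that $\pi_0(Y)$ is nontrivial, and that $X^{pt}\to Y^{pt}$ is a weak equivalence. Must $f$ be a fine shape equivalence? Proposition 4.2 gives $(\beta_S)$ in this situation, so by Proposition 5.4 the only possible obstruction is $(\alpha_{\mathbb N^+})$.
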